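\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Ht}{\widetilde H}
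\newcommand{\Homb}{\operatorname{Hom}^\bullet}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Non-full exceptional sequences of line bundles on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth projective toric variety $X$ with two exceptional sequences of line bundles of length $\rk K_0(X)$, one of which is full while the other is not. Thus maximal length does not imply fullness for line bundles on toric varieties. More generally, take any exceptional sequence in a category over $\Q$ that has a full exceptional sequence. We show that its orthogonal complement is also the complement of an exceptional sequence of line bundles on a toric blow-up of a product of projective lines. The proof cuts exceptional objects into small pieces, realizes the pieces by down-sets of a finite poset, and turns down-sets into sums of exceptional divisors.
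\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An object $E$ of a triangulated category over a field $k$ is \emph{exceptional} if $\Homb(E,E)=k$. Exceptional objects $E_1,\dots,E_n$ form an \emph{exceptional sequence} $T$ if $\Homb(E_j,E_i)=0$ for $j>i$. The \emph{residual category} of $T$ is
\[
T^\perp=\{M:\ \Homb(E_i,M)=0\text{ for all }i\},
\]
and $T$ is \emph{full} if $T^\perp=0$. Suppose that the ambient category has some full exceptional sequence. Then its Grothendieck group is free, and $T$ is said to have \emph{maximal length} if $n=\rk K_0$. In that case $T^\perp$ has trivial Grothendieck group and Hochschild homology. If it is nonzero, it is called a \emph{phantom}.

Kuznetsov conjectured that in this situation maximal length implies fullness \cite[Conjecture~1.10]{Kuz14}. Krah found a counterexample on the blow-up of $\PP^2$ in ten general points \cite{Kra24}. Further examples have since appeared on other rational surfaces \cite{KKL25,MXY26} and on quivers with three vertices \cite{LS26}. None of these varieties is toric. For line bundles on toric and homogeneous varieties, where exceptionality is a combinatorial condition, the results so far have been positive. Maximal length implies fullness for line bundles on del Pezzo surfaces \cite{EL16}, on toric varieties of Picard rank two \cite{AW24}, on $(\PP^1)^3$ \cite{AA21}, on $\Fl(1,2;3)$ \cite{AHW25}, and, by a recent theorem of Yang, on all the flag varieties $\Fl(1,\ell;\ell+1)$ \cite{Yan26}. Borisov and Wang proved the implication for strong sequences of line bundles on Fano toric stacks of Picard rank at most two, and they asked about higher Picard rank and about sequences that are not strong \cite[Section~5]{BW19}.

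We show that the implication fails for line bundles on toric varieties.

\begin{thmx}\label{thm:A}
There is a smooth projective complex toric variety $X$ with two exceptional sequences of line bundles of length $\rk K_0(X)$, of which one is full and the other is not. In particular, $\Db(X)$ contains a phantom. The variety $X$ is obtained from a product of projective lines by blowing up invariant subvarieties.
\end{thmx}

This is a special case of a universality theorem.

\begin{thmx}\label{thm:B}
Let $\cC$ be a pretriangulated dg category over $\Q$ with a full exceptional sequence, and let $T$ be any exceptional sequence in $\cC$. Then there is a smooth projective toric variety $X$ over $\Q$, obtained from a product of projective lines by blowing up invariant subvarieties, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ has a full exceptional sequence of line bundles;
\item $X$ has an exceptional sequence of line bundles whose residual category is quasi-equivalent to $T^\perp$.
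\end{enumerate}
\end{thmx}

Toric varieties and their line bundles are defined over $\Q$, so no larger class of categories can occur.

\begin{corx}\label{cor:C}
Consider the smooth projective complex toric varieties that have a full exceptional sequence of line bundles. The residual categories of exceptional sequences of line bundles on these varieties are exactly the complexifications of the categories $T^\perp$, with $(\cC,T)$ as in Theorem~\ref{thm:B}.
\end{corx}

For instance, each of the infinitely many inequivalent phantoms of Liu and Shen \cite{LS26} is cut out by line bundles on a toric variety. The closest earlier result is Orlov's theorem that every dg category with a full exceptional sequence is generated by an exceptional sequence of line bundles on an iterated projective bundle \cite[Theorem~5.8]{Orl16}. There the variety is in general not toric, and what is prescribed is the category generated by the line bundles. We have to prescribe its complement, so every exceptional object that the construction adds must also become a line bundle.

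\subsection*{Reduction to small objects.}
We enlarge $\cC$ and $T$ together, one object at a time, without changing $T^\perp$. Each term of $T$ is an iterated extension of shifted members of a fixed full exceptional sequence. We first arrange that no member is repeated, by a device reminiscent of Higman's linearization of matrices \cite{Hig40}. We then cut each term into pieces that involve at most three members, all with the same shift.

\subsection*{Poset model.}
The enlarged category is realized by simple modules over a finite poset $\Omega$. The small pieces become indicator modules of convex subsets, and a further enlargement turns them into indicator modules $k_A$ of down-sets $A\subseteq\Omega$ (Theorem~\ref{thm:poset}). A sequence $(k_{A_1},\dots,k_{A_s})$ is exceptional exactly when the posets $A_j\sm A_i$ are acyclic for $j>i$.

\subsection*{Blow-ups.}
We construct a toric variety with an exceptional divisor $E_p$ for each non-minimal $p\in\Omega$, such that $E_p$ meets $E_q$ exactly when $p$ and $q$ are comparable. The line bundles $\cO(\sum_{p\in A}E_p)$ then behave like the modules $k_A$. The main point is that the complement of the category they generate is again generated by an exceptional sequence of line bundles. For this we use a higher-dimensional form of the augmentations of Hille and Perling \cite{HP11}; see \cite{Har17,LYY18} for related constructions.

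\subsection*{Organization.}
Section~\ref{sec:prelim} sets up the tools. Sections~\ref{sec:small}, \ref{sec:posets} and~\ref{sec:toric} carry out the three steps above, and Section~\ref{sec:proof} deduces the theorems.

\subsection*{Conventions.}
From now on $k=\Q$. Categories are pretriangulated dg categories over $k$, and equivalences are quasi-equivalences. We write $\fib(f)=\cone(f)[-1]$. In a semiorthogonal decomposition $\gen{\cC_1,\cC_2}$ there are no morphisms from $\cC_2$ to $\cC_1$. Degrees are cohomological, except for the homology of spaces. The (co)homology of a poset is that of its order complex with coefficients in $k$, and $\Ht^{-1}(\emptyset)=k$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pairs and names}

A \emph{pair} $(\cC,T)$ consists of a category $\cC$ that has a full exceptional sequence, and an exceptional sequence $T$ in $\cC$. Two pairs are \emph{similar} if their residual categories are equivalent.

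\begin{lemma}\label{lem:similar}
Let $(\cC,T)$ and $(\cC',T')$ be pairs with $\cC'=\gen{\cC,\cN}$ or $\cC'=\gen{\cN,\cC}$. If $\gen{T'}$ is generated by $T$ and $\cN$, then the pairs are similar.
\end{lemma}

\begin{proof}
The residual categories are equivalent to the quotients $\cC/\gen{T}$ and $\cC'/\gen{T'}$, and $\cC'/\cN\simeq\cC$.
\end{proof}

\begin{definition}
A \emph{name} of an object $Q\in\cC$ is an exceptional object $r$ of a larger category $\cC'=\gen{\cC,r}$, together with a morphism $Q\to r$ such that $\Homb(M,Q)\to\Homb(M,r)$ is bijective for all $M\in\cC$.
\end{definition}

Such a category $\cC'$ is the gluing of $\cC$ and $\Db(k)$ along the module represented by $Q$. It therefore exists, and it is unique up to an equivalence compatible with $\cC$ and with $Q\to r$; see \cite[Section~4]{KL15} or \cite[Section~3]{Orl16}. The object $r'=\cone(Q\to r)$ is the left mutation of $r$ through $\cC$. Hence $r'$ is exceptional and $\cC'=\gen{r',\cC}$.

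\begin{lemma}\label{lem:move}
Let $T=(T_1,F,T_2)$, and let $G\to F\to Q$ be a triangle with $G\in\gen{T_1}$. Let $r$ be a name of $Q$, and let $F\to r$ be the composite through $Q$. Then
\[
T'=\big(T_1,\ r,\ \cone(F\to r),\ T_2\big)
\]
is exceptional in $\cC'=\gen{\cC,r}$, and $(\cC',T')$ is similar to $(\cC,T)$.
\end{lemma}

\begin{proof}
Since $Q\in\gen{T_1,F}$, we have $\Homb(T_2,r)=\Homb(T_2,Q)=0$. So $(T_1,F,r,T_2)$ is exceptional. Since $\Homb(F,G)=0$, the space $\Homb(F,r)=\Homb(F,Q)$ is spanned by the given morphism. Hence $T'$ arises from this sequence by mutating $F$ through $r$. Now apply Lemma~\ref{lem:similar}.
\end{proof}

\subsection{Frames}

A \emph{frame} of $\cC$ is a full exceptional sequence $(S_i)_{i\in I}$, indexed by a finite totally ordered set and listed from the largest index to the smallest. Thus $\Homb(S_i,S_j)=0$ for $i<j$. Put $\cC_{<i}=\gen{S_j:j<i}$, and define $\cC_{\le i}$ likewise.

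Every object $F$ has a canonical filtration by objects $F_{\le i}\in\cC_{\le i}$, with graded pieces $V_i(F)\otimes S_i$. The graded vector space $V_i(F)$ is the \emph{multiplicity} of $S_i$ in $F$. The functor $V_i$ is represented by the \emph{dual object} $P_i$, which is exceptional and is characterized by $\Homb(P_i,S_i)=k$ and $\Homb(P_i,S_j)=0$ for $j\ne i$. There is a triangle
\begin{equation}\label{eq:Qi}
Q_i\longrightarrow P_i\longrightarrow S_i,\qquad Q_i\in\cC_{<i},
\end{equation}
and $P_i\in\cC_{\le i}$ is a name of $Q_i\in\cC_{<i}$.

The \emph{support} of $F$ is the set of $i$ with $V_i(F)\ne0$. We call $F$ \emph{thin} if $\dim V_i(F)\le1$ for all $i$. In that case $\deg_iF$ denotes the degree of $V_i(F)$, for $i\in\supp F$. If a frame of $\cC$ is completed to a frame of a larger category, the multiplicities of objects of $\cC$ do not change, although the dual objects may.

\subsection{Modules over posets}

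Let $\Omega$ be a finite poset. A module $M$ over $\Omega$ consists of finite-dimensional \emph{stalks} $M_x$ and compatible maps $M_x\to M_y$ for $y\le x$. Let $\Db(\Omega)$ be the bounded derived category of modules. For a convex subset $C$, the module $k_C$ has stalks $k$ on $C$, identity maps between them, and zero stalks elsewhere. We write $k_x$ for the simple module $k_{\{x\}}$, and $\dn x=\{y:y\le x\}$.

The module $k_{\dn x}$ is projective, with $\Homb(k_{\dn x},M)=M_x$. These projectives form a full exceptional sequence when listed along a linear extension of $\Omega$. We have $\Homb(k_y,k_x)=0$ unless $y\ge x$. Extension by zero from a down-set is fully faithful.

\begin{lemma}\label{lem:posets}
Let $A,B\subseteq\Omega$ be nonempty down-sets.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $x\in A$ we have $\Homb(k_A,k_x)=\Ht^{\bullet-1}(A_{>x})$.
\item If $\Omega$ has a least element, then $\Homb(k_A,k_B)=\Ht^{\bullet-1}(A\sm B)$.
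\item An indecomposable module with at most three nonzero stalks, all of dimension one, is isomorphic to $k_C$ for a convex set $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $k_A$ has a projective resolution with one summand $k_{\dn x_0}$ in degree $-t$ for each chain $x_0<\dots<x_t$ in $A$. Mapping it to $k_x$ or to $k_B$ gives the relative cochains of $(A_{\ge x},A_{>x})$ or of $(A,A\sm B)$. The posets $A_{\ge x}$ and, in (b), $A$ have least elements and are contractible. This proves (a) and (b).

For (c), let $C$ be the support. The nonzero structure maps connect $C$. Suppose that $M_x\to M_y$ vanishes for some $y<x$ in $C$. Then the third element of $C$ is joined to both $x$ and $y$ by nonzero maps. So $C$ is a chain on which exactly one of the three maps vanishes, which is impossible. Hence all maps between comparable elements of $C$ are nonzero, and so $C$ is convex. The Hasse diagram of $C$ is a tree, so these maps can be rescaled to identities.
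\end{proof}

\section{Reduction to small objects}\label{sec:small}

\subsection{Removing multiplicities}

\begin{proposition}\label{prop:thin}
Every pair is similar to a pair with a frame in which all terms of $T$ are thin.
\end{proposition}

\begin{proof}
Choose a frame. We argue by induction on
\[
\mu=\sum_{F\in T}\ \sum_{i}\max\big(\dim V_i(F)-1,\ 0\big).
\]
Let $F$ be a term that is not thin, and let $i$ be minimal with $\dim V_i(F)\ge2$. Choose a homogeneous line $\Lambda\subset V_i(F)$ and put
\[
G=\fib\big(F_{\le i}\to (V_i(F)/\Lambda)\otimes S_i\big).
\]
Then $G$ is thin, $V_i(G)=\Lambda$, and $G\to F$ is injective on all multiplicities.

Adjoin a name $r_1$ of $G$, and add it to the frame with the smallest index. The object $G_1=\fib(G\to r_1)$ is thin and generates the right orthogonal of $\cC$. By Lemma~\ref{lem:similar} we may replace $T$ by $(G_1,T)$. Let $Q$ be the cone of $G_1\to G\to F$. Its multiplicities are $V_j(F)/V_j(G)$ at the old indices $j$, and a line at the new index.

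Apply Lemma~\ref{lem:move} to $G_1\to F\to Q$, with a name $r_2$ of $Q$. This time add $r_2'=\cone(Q\to r_2)$ to the frame, with the largest index. The term $F$ is replaced by $r_2$ and $\cone(F\to r_2)$. The first has the multiplicities of $Q$ and one copy of $r_2'$. The second is an extension of $r_2'$ by $G_1[1]$, so it is thin. Altogether $\mu$ has dropped by one.
\end{proof}

\subsection{Cutting}

\begin{lemma}\label{lem:cut}
Let $(\cC,T)$ be a pair with a frame, and let $F$ be a thin term of $T$. Write $\supp F=H\sqcup L$, where $H$ and $L$ are nonempty and $h=\min H>\max L$. Put $\alpha=\deg_hF$. Let $F^-$ be a name of $F$, and let $F^+=\fib(F\to F^-)$. Replacing $F$ by $(F^-,F^+)$ gives a similar pair. The category $\gen{\cC,F^-}$ has a frame obtained by inserting one index $m$ directly below $h$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The objects $F^+$ and $F^-$ are thin, with supports $H\cup\{m\}$ and $\{m\}\cup L$. Their degrees on $H$ and $L$ are those of $F$, and
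\[
\deg_mF^+=\alpha,\qquad \deg_mF^-=\alpha-1 .
\]
The object $(F^+)_{\le h}[\alpha]$ is a non-split extension of $S_h$ by $S_m$.
\item The new dual objects are $P'_m=F^-[\alpha-1]$, $P'_i=P_i$ for old indices $i\notin H$, and
\[
P'_i=\fib\big(P_i\to F[\deg_iF]\to F^-[\deg_iF]\big)\qquad\text{for }i\in H,
\]
where the first arrow spans $V_i(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Similarity is Lemma~\ref{lem:move} with $G=0$. The canonical filtration gives a triangle $F_L\to F\to F_H$, with outer terms supported on $L$ and $H$. Put $U=\fib(F_L\to F^-)$. By the octahedral axiom we have triangles
\begin{equation}\label{eq:cut}
F^-[-1]\to U\to F_L,\qquad U\to F^+\to F_H .
\end{equation}
For $M\in\cC$ we have $\Homb(F^-,M)=0=\Homb(M,F^+)$. Therefore
\begin{equation}\label{eq:U}
\Homb(U,M)=\Homb(F_L,M),\qquad \Homb(M,U[1])=\Homb(M,F_H).
\end{equation}
It follows that $\Homb(U,S_j)=0$ for $j\ge h$ and $\Homb(S_j,U)=0$ for $j<h$. In particular $\Homb(F_L,U)=0$, so
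\[
\Homb(U,U)=\Homb(F^-[-1],U)=\Homb(F^-,F^-)=k .
\]
Hence inserting $S_m=U[\alpha]$ below $S_h$ gives a frame. The multiplicities in (a) are read off from \eqref{eq:cut}. The extension in (a) is classified by the composite $S_h[-\alpha]\to F_H\to U[1]$, which is nonzero by \eqref{eq:U}.

For (b) we check the characterization of dual objects. The object $F^-[\alpha-1]$ has no morphisms to $\cC$, and $\Homb(F^-[\alpha-1],S_m)=k$. For $i\notin H$ we have $\Homb(P_i,U[1])=V_i(F_H)=0$. For $i\in H$, the stated fibre $P'_i$ has the same morphisms to $\cC$ as $P_i$, and it has none to $F^-$ because $\Homb(P_i,F^-)=V_i(F)$. Since also $\Homb(P'_i,F_L)=V_i(F_L)=0$, we get $\Homb(P'_i,U)=0$.
\end{proof}

Given a frame, we say that $i$ \emph{sees} $j$ if $j<i$ and $V_j(P_i)\ne0$. Let $\prec$ be the strict partial order on $I$ generated by the relations $j\prec i$, where $i$ sees $j$.

\begin{proposition}\label{prop:small}
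Every pair is similar to a pair with a frame of the following kind. The index set is the disjoint union of \emph{principal} indices, identified with $1<\dots<n$, and \emph{auxiliary} indices. Each auxiliary index $m$ has a \emph{parent} $h(m)\in I$. There are integers $b\ge0$ and $N\ge3b+6$, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each term of $T$ is thin, has at most three indices in its support, and has all its multiplicities in degree $0$.
\item If $i$ sees $j$ and one of them is auxiliary, then $V_j(P_i)=k$, in degree $0$.
\item An auxiliary index $m$ is seen by $h(m)$, and $m\prec v$ implies $h(m)\preceq v$.
\item If $i$ is auxiliary, then $Q_i$ is either some $S_j$, or a non-split extension of some $S_j$ by $S_m$, where $m$ is auxiliary and $h(m)=j$.
\item If a principal index $i$ sees an auxiliary index $m$, then $i=h(m)$. Moreover $m$ sees exactly one index $m'$, which is auxiliary with $h(m')=m$.
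\item Let $i>j$ be principal, and put $d=i-j$ and $\lambda=(N+b+1)d$. Then $\Homb(S_i,S_j)$ lies in degrees at most $\lambda$, and $V_j(P_i)$ lies in degrees between $-\lambda$ and $-Nd+b+1$. Every chain $j=v_0\prec\dots\prec v_t=i$ has $t\le\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with the frame $S_n,\dots,S_1$ of Proposition~\ref{prop:thin}; its indices will be the principal ones. Replace each $S_i$ by $S_i[iN]$. There is a constant $b$, independent of $N$, such that for $i>j$ the following numbers differ from $N(i-j)$ by at most $b$:
\begin{itemize}
\item the degrees occurring in $\Homb(S_i,S_j)$;
\item the negatives of the degrees occurring in $V_j(P_i)$;
\item the differences $\deg_iF-\deg_jF$, for $F\in T$ and $i,j\in\supp F$.
\end{itemize}
Fix $N\ge3b+6$. Along the support of a term of $T$ the degrees now increase, in steps of at least $2$.

\emph{The procedure.} We treat the terms of $T$ one after another. Take a term as the \emph{current object}. Let $H$ be the set of indices at which the current object has its largest degree, and let $L$ be the rest of its support. If $L=\emptyset$, stop. Otherwise apply Lemma~\ref{lem:cut}, declare the new index $m$ auxiliary with parent $h(m)=\min H$, set $F^+$ aside, and continue with $F^-$ as the current object.

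Let $i>j$ be consecutive in the support of the original term $F$, and put $t=\deg_iF-\deg_jF\ge2$. Between $i$ and $j$ the procedure creates indices $m_1,\dots,m_t$. The index $m_1$ has parent $i$, and $m_s$ has degree $\deg_iF-s$ in the current object. For $s<t$ the next cut has $H=\{m_s\}$. For $s=t$ the next set $H$ is $\{m_t,j\}$. So the procedure stops, and $L$ always consists of principal indices. If $F$ is cut at all, the resulting terms have supports of the forms
\[
\{i,m_1\},\qquad \{m_s,m_{s+1}\},\qquad \{m_t,j\},\qquad \{m_t,j,m\}\ \text{ with }h(m)=j .
\]
Each has its multiplicities in a single degree. Shifting the terms gives (a).

\emph{The dual objects.} By Lemma~\ref{lem:cut}(b), when an auxiliary index $m$ is created, $P_m$ is a shift of the current object. If that object is cut again, then $m\in H$, and $P_m$ becomes a shift of $F^+$. Afterwards $m$ never lies in $H$ again. So in the end $P_m$ is the term of $T$ whose largest index is $m$. With Lemma~\ref{lem:cut}(a), this gives (d), the second assertion of (e), and (b) for auxiliary $i$.

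For principal $i$, the object $P_i$ changes only at the cuts with $i\in H$, and then $i=\min H$. At such a cut it becomes an extension of $P_i$ by $F^-[\deg_iF-1]$. The latter has multiplicity $k$ in degree $0$ at the new index, and multiplicity $k$ in degree $\deg_jF-\deg_iF+1$ at each $j\in L$. This gives the rest of (b) and (e), and the bounds on $V_j(P_i)$ in (f). The bound on $\Homb(S_i,S_j)$ is unaffected by the cuts.

These descriptions show that an auxiliary index $m$ is seen exactly by the elements of the set $H$ used to create it. If $H$ has two elements, the larger one sees $h(m)$. This proves (c).

Finally, put $\eta(i)=(N+b+1)i$ for principal $i$, and $\eta(m)=\eta(h(m))-1$ for auxiliary $m$. In the notation above $t\le N(i-j)+b$, so $\eta(m_t)>\eta(j)$. Hence $\eta(v)>\eta(v')$ whenever $v$ sees $v'$. This bounds the chains in (f).
\end{proof}

\section{Realization by down-sets}\label{sec:posets}

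The aim of this section is the following combinatorial form of Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:poset}
Every pair is similar to a pair $\big(\Db(\Omega),(k_{A_1},\dots,k_{A_s})\big)$, where $\Omega$ is a finite poset with a least element and the $A_i$ are nonempty down-sets.
\end{theorem}

\subsection{A topological lemma}

For a finite simplicial complex $Y$, let $C(Y)$ be its augmented chain complex, with the empty face in degree $0$ and the $t$-dimensional faces in degree $-t-1$. Thus $C(\emptyset)=k$ and $H^{-t-1}(C(Y))=\Ht_t(Y)$.

\begin{lemma}\label{lem:spheres}
Let $\Sigma$ be a finite simplicial complex, let $V$ be a bounded complex of finite-dimensional vector spaces, and let $\psi\colon C(\Sigma)\to V$ be a chain map. Assume that one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $V$ is acyclic;
\item for some $a\ge2$, the cohomology of $V$ lies in degrees at most $-a-1$, and $H^t(\Sigma)=0$ for $t\ge2a-1$.
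\end{enumerate}
Then $\Sigma$ is a full subcomplex of a finite simplicial complex $Y$ such that $\psi$ extends to a quasi-isomorphism $C(Y)\to V$.
\end{lemma}

\begin{proof}
It suffices to find $Y$ and an isomorphism $H(C(Y))\to H(V)$ whose composite with $H(C(\Sigma))\to H(C(Y))$ is $H(\psi)$. Indeed, a chain map inducing this isomorphism restricts to a map homotopic to $\psi$, since $k$ is a field, and we can correct it by extending the homotopy to $C(Y)$. In case (i), take the cone over $\Sigma$.

In case (ii), let $Z$ be a wedge of spheres with $\Ht_t(Z)=H^{-t-1}(V)$ for all $t$. All the spheres have dimension at least $a$. The rational Hurewicz map of $Z$ is surjective in all degrees and bijective in degrees at most $2a-2$. Let $Z_\Q$ be the rationalization of $Z$; see \cite{FHT01}. The homotopy fibre of
\[
Z_\Q\longrightarrow\prod_tK\big(\Ht_t(Z),t\big)
\]
has homotopy groups only in degrees at least $2a-1$, and they are $\Q$-vector spaces. The map $H(\psi)$ defines a map from $\Sigma$ to the product. It lifts to $Z_\Q$ because all obstruction groups vanish.

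The space $Z_\Q$ is a telescope of rational self-equivalences of $Z$, and $\Sigma$ is compact. So the lift factors through one copy of $Z$. Let $Y$ be a triangulated mapping cylinder of the resulting map $\Sigma\to Z$. It is obtained by gluing a simplicial mapping cylinder to a triangulation of $\Sigma\times[0,1]$ that has $\Sigma$ at one end and an iterated barycentric subdivision of $\Sigma$ at the other.
\end{proof}

\subsection{Realizing the frame}

\begin{proposition}\label{prop:realize}
Let $\cC$ have a frame as in Proposition~\ref{prop:small}. There are a finite poset $\Omega\supseteq I$ and an equivalence $\cC\simeq\gen{k_i:i\in I}\subseteq\Db(\Omega)$ taking each $S_i$ to $k_i$.
\end{proposition}

\begin{proof}
We add the indices in increasing order, starting from the empty poset. With each index $v$ we add a finite set $W_v$. Let $\rho$ be the map that sends $v$ and all elements of $W_v$ to $v$. We maintain two properties.
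\begin{enumerate}[label=(\arabic*)]
\item The order of $\Omega$ induces $\preceq$ on the indices, $\rho$ is order-preserving, and $x\le\rho(x)$ for all $x$.
\item If $m$ is auxiliary, no element of $W_{h(m)}$ lies above $m$.
\end{enumerate}
Together with Proposition~\ref{prop:small}(c), they imply that for auxiliary $m$,
\begin{equation}\label{eq:above}
x>m\quad\Longrightarrow\quad\rho(x)\succeq h(m),\ \text{ with equality only if }x=h(m).
\end{equation}

Suppose that $\Omega$ has been constructed for $\cC_{<i}$, and regard the object $Q=Q_i$ of \eqref{eq:Qi} as an object of $\Db(\Omega)$. Its stalk at an index $j$ is $V_j(P_i)$, and its other stalks are acyclic. So $Q$ is supported on the down-set
\[
B=\{x\in\Omega:\ \rho(x)\prec i\}.
\]
Call an index $j$ \emph{short} if $i$ sees $j$ and one of the two is auxiliary. Call it \emph{long} if $i$ sees $j$ and both are principal. At a short index the stalk of $Q$ is $k$.

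\emph{Step 1: the short indices form an up-set of $B$, and there is a morphism $k_B\to Q$ that is an isomorphism on the stalks at all short indices.}

First let $i$ be auxiliary, and use the notation of Proposition~\ref{prop:small}(d). Then $B=\dn j$, and the set of short indices is $\{j\}$ or $\{j,m\}$. It is an up-set of $B$ by \eqref{eq:above}. The module $k_B$ is projective, and a generator of the stalk of $Q$ at $j$ gives a morphism $k_B\to Q$. It is also an isomorphism at $m$, because the extension $Q$ is non-split.

Now let $i$ be principal. Let $m$ be short, and let $m'$ be as in Proposition~\ref{prop:small}(e). The parent $i$ of $m$ has not been added yet. So by \eqref{eq:above}, $m$ is maximal in $\Omega$, and $m$ is the only element above $m'$. Thus $\{m,m'\}$ is an up-set of $B$. The exceptional object $P_m$ is isomorphic to $k_{\{m,m'\}}$ by Lemma~\ref{lem:posets}(c). A generator of $V_m(Q)=\Homb(P_m,Q)$ therefore gives a morphism
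\[
k_B\twoheadrightarrow k_{\{m,m'\}}\cong P_m\longrightarrow Q .
\]
It is an isomorphism at $m$ and vanishes at the other short indices. Take the sum of these morphisms over all short $m$.

We replace $Q$ by a bounded complex of injective modules over $B$, extended by zero. Then $k_B\to Q$ is represented by a chain map.

\emph{Step 2: there are finite simplicial complexes $Y_x$ for $x\in B$, with $Y_{x'}\subseteq Y_x$ for $x'>x$, and compatible quasi-isomorphisms $C(Y_x)\to Q_x$. Moreover $Y_x=\emptyset$ for short $x$.}

Here $Q_x$ is the stalk of $Q$ at $x$. On the empty faces we use the chain map of Step~1. We proceed by descending induction on $x$. Put $\Sigma_x=\bigcup_{x'>x}Y_{x'}$. We shall obtain $Y_x$ from $\Sigma_x$ by adding only faces that contain a new vertex, and we say that these faces are \emph{born} at $x$. Then each nonempty face is born at a unique element $x'$, and it belongs to $Y_x$ exactly when $x\le x'$. So the maps already constructed give a well-defined chain map $\psi\colon C(\Sigma_x)\to Q_x$.

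If $x$ is short, then $\Sigma_x=\emptyset$ and $\psi$ is a quasi-isomorphism, by Step~1. We take $Y_x=\emptyset$. If $Q_x$ is acyclic, we apply Lemma~\ref{lem:spheres}(i).

It remains to treat a long index $x=j$. Let $d$ and $\lambda$ be as in Proposition~\ref{prop:small}(f), and put $a=Nd-b-2\ge2$. The cohomology of the stalk $Q_x$ lies in degrees between $-\lambda$ and $-a-1$. We claim that
\begin{equation}\label{eq:range}
\Ht_t(\Sigma_j)=0\qquad\text{for }t\ge\lambda .
\end{equation}
The inequality $N\ge3b+6$ gives $\lambda\le2a-1$, so the claim allows us to apply Lemma~\ref{lem:spheres}(ii).

Let $K'$ be the complex of modules spanned by the empty face and by the faces born at elements $x'>j$. It contains $k_B$, and $K'/k_B$ is a complex of projectives $k_{\dn x'}$ with $x'>j$. By Lemma~\ref{lem:posets}(a),
\[
\Homb(K',k_j)=\Homb(k_B,k_j)=\Ht^{\bullet-1}(B_{>j}).
\]
By (1), $\rho$ is a deformation retraction of $B_{>j}$ onto the poset of indices $v$ with $j\prec v\prec i$. The order complex of this poset has dimension at most $\lambda-2$. So $\Homb(K',k_j)$ lies in degrees at most $\lambda-1$. The same bound holds for $\Homb(Q,k_j)=\Homb(S_i,S_j)[1]$.

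The cone $R$ of $K'\to Q$ has acyclic stalks at all elements above $j$, and its stalk at $j$ is $\cone(\psi)$. Hence $\Homb(R,k_j)$ is dual to the cohomology of $\cone(\psi)$. By the two bounds above, $\cone(\psi)$ has cohomology only in degrees at least $-\lambda$. This also holds for the target of $\psi$, and therefore for $C(\Sigma_j)$. This proves \eqref{eq:range}.

\emph{Step 3: adding $i$.} Let $W_i$ be the set of nonempty faces of $\bigcup_xY_x$, ordered by reverse inclusion. Put $\Omega'=\Omega\sqcup W_i\sqcup\{i\}$. For $x\in B$ and $w\in W_i$, declare $x<w$ if $w$ is a face of $Y_x$. Declare also $x<i$ for all $x\in B\cup W_i$. Then $\Omega'$ is a poset containing $\Omega$ as a down-set. Property (1) persists, and so does (2), since $Y_m=\emptyset$ for short $m$.

Let $K$ be the complex of projective modules over $\Omega'$ with $k_{\dn i}$ in degree $0$ and $\bigoplus_{\dim w=t}k_{\dn w}$ in degree $-t-1$, with the simplicial differential. Its stalk at $i$ is $k$. Its stalk at $w\in W_i$ is the augmented chain complex of a simplex, which is acyclic. Its restriction to $\Omega$ has stalks $C(Y_x)$ on $B$ and is zero elsewhere, so it is quasi-isomorphic to $Q$. Thus we have a triangle
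\[
Q\longrightarrow K\longrightarrow k_i .
\]
For $M\in\Db(\Omega)$ we have $\Homb(K,M)=0=\Homb(M,k_i)$. Hence $\Homb(K,K)=\Homb(K,k_i)=k$, and $K$ is a name of $Q$. So is $P_i$. By the uniqueness of names, the equivalence on $\cC_{<i}$ extends to $\cC_{\le i}$, taking $P_i$ to $K$ and $S_i$ to $k_i$.
\end{proof}

\subsection{From convex sets to down-sets}

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
Apply Propositions~\ref{prop:small} and~\ref{prop:realize}, and adjoin to $\Omega$ a new least element $0$. The category $\cC$ consists of the objects with acyclic stalks outside $I$. So it is the right orthogonal of the projectives $k_{\dn w}$ with $w\notin I$. Appending these projectives to $T$ gives a similar pair in $\Db(\Omega)$. By Proposition~\ref{prop:small}(a) and Lemma~\ref{lem:posets}(c), each of its terms has the form $k_C$, where $C$ is either a nonempty down-set or a convex set with $0\notin C$. We remove the terms of the second kind one at a time.

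Let $T=(T_1,k_C,T_2)$ with $0\notin C$. Let $A$ be the down-set generated by $C$. Then $B=A\sm C$ is a down-set containing $0$. Define $\Omega'=\Omega\sqcup\{u,v\}$ by the relations
\[
0<u<x\quad(x\in\Omega\sm A),\qquad y<v\quad(y\in B).
\]
Let $\Phi\colon\Db(\Omega)\to\Db(\Omega')$ be the pullback along the retraction $\Omega\cup\{u\}\to\Omega$ with $u\mapsto0$, followed by extension by zero. It sends $k_{A'}$ to $k_{A'\cup\{u\}}$ if $A'$ is a nonempty down-set, and $k_{C'}$ to $k_{C'}$ if $C'$ is convex and $0\notin C'$. So it preserves both kinds of terms. By Lemma~\ref{lem:posets}(b), $\Phi$ is fully faithful on the projectives, hence on $\Db(\Omega)$. Write $\cC_0$ for its image.

For $x\in\Omega$, the poset $(\dn x\sm A)\cup\{u\}$ has least element $u$. So Lemma~\ref{lem:posets}(b) gives $\Homb(\cC_0,k_A)=0$. The module $r=k_{B\cup\{v\}}$ is the projective at $v$, so it has no morphisms to $k_A$ or to $\cC_0$. Since $k_u=k_{A\cup\{u\}}/k_A$, these objects generate all simple modules. Therefore
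\[
\Db(\Omega')=\gen{k_A,\ \cC_0,\ r}.
\]

The sequence $0\to k_B\to k_A\to k_C\to0$ gives morphisms $k_C[-1]\to k_B\to r$. Their cones are $k_A$ and $k_v$, which are right orthogonal to $\cC_0$. Hence $r$ is a name of $k_C[-1]\in\cC_0$. The cone of $k_C[-1]\to r$ is the pushout of $k_A$ and $r$ over $k_B$, which is $k_{A\cup\{v\}}$. By Lemma~\ref{lem:move} with $G=0$, and by Lemma~\ref{lem:similar}, the sequence
\[
\big(k_A,\ \Phi T_1,\ k_{B\cup\{v\}},\ k_{A\cup\{v\}},\ \Phi T_2\big)
\]
is exceptional in $\Db(\Omega')$ and gives a similar pair. It has one term of the second kind fewer than $T$.
\end{proof}

\section{Toric blow-ups}\label{sec:toric}

In this section a \emph{full sequence} is a full exceptional sequence of line bundles. Full sequences remain full under twisting by a line bundle. By Serre duality, they also remain full under the \emph{rotation}
\[
(L_1,\dots,L_n)\longmapsto(L_2,\dots,L_n,L_1\otimes\omega_X^{-1})
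\]
and its inverse. We omit pullbacks from the notation.

\subsection{Adapted sequences}

Let $Z\subseteq X$ be smooth projective varieties. A \emph{$Z$-interval} in a full sequence on $X$ is a block of consecutive terms that restricts to a full sequence on $Z$. We say that $X$ is \emph{adapted} to $Z$ if it has a full sequence with a $Z$-interval.

Let $(M_1,\dots,M_n)$ be a full sequence on $Y$, and let $\mathbf L_1,\dots,\mathbf L_n$ be full sequences on $X$. By the K\"unneth formula,
\begin{equation}\label{eq:concat}
(\mathbf L_1\boxtimes M_1,\ \dots,\ \mathbf L_n\boxtimes M_n)
\end{equation}
is a full sequence on $X\times Y$. So if $X$ is adapted to $Z$ and $y\in Y$ is a rational point, then $X\times Y$ has a full sequence with $n$ disjoint $(Z\times\{y\})$-intervals. Exchanging the two factors in \eqref{eq:concat} shows that $X\times Y$ is also adapted to $Z\times Y$.

\begin{lemma}\label{lem:blowup}
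Let $\pi\colon\widetilde X\to X$ be the blow-up of a smooth centre $Z$ of codimension $c\ge2$, with exceptional divisor $E$. Let $(L_1,\dots,L_n)$ be a full sequence on $X$, in which $c-1$ disjoint $Z$-intervals are marked. Let $e_i$ be the number of marked intervals lying entirely after $L_i$. Replace $L_i$ by the pair
\[
L_i(e_iE),\quad L_i((e_i+1)E)
\]
if it lies in a marked interval, and by $L_i(e_iE)$ otherwise. The result is a full sequence on $\widetilde X$.
\end{lemma}

\begin{proof}
Recall that $R\pi_*\cO(tE)=\cO_X$ for $0\le t\le c-1$, and that $R\pi_*\cO(-E)$ is the ideal sheaf $\mathcal I_Z$. Suppose that $L_i(sE)$ precedes $L_j(s'E)$ in the new sequence. There are two possibilities.

If $i<j$ and $0\le s-s'\le c-1$, then $\Homb(L_j(s'E),L_i(sE))=\Homb(L_j,L_i)=0$. Otherwise $s-s'=-1$, and $L_i$ and $L_j$ lie in the same marked interval. Then the space in question is $H^\bullet(X,\mathcal I_Z\otimes L_i\otimes L_j^{-1})$. It vanishes because the restriction map
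\[
\Homb(L_j,L_i)\longrightarrow\Homb(L_j|_Z,L_i|_Z)
\]
is bijective: both sides are $0$ if $i<j$, and $k$ if $i=j$.

By Orlov's blow-up formula \cite{Orl92}, $\Db(\widetilde X)$ is generated by $\pi^*\Db(X)$ and the categories $\cO_E(tE)\otimes\pi^*\Db(Z)$ for $1\le t\le c-1$. The cokernels of the pairs coming from the marked intervals generate the latter categories. Modulo them, $L_i(sE)$ is isomorphic to $L_i$ for $0\le s\le c-1$. So the new sequence is full.
\end{proof}

\subsection{Sparse families}

Let $G$ be a finite set. A \emph{face} of $(\PP^1)^G$ is a subvariety obtained by setting each coordinate in some subset of $G$, its \emph{support}, equal to $0$ or to $\infty$. A family of faces is \emph{sparse} if no coordinate lies in the supports of three members, and a coordinate in the supports of two members takes different values on them. Fix $\nu\ge2$ with $2^\nu\ge\nu+|G|$. Put $Y=(\PP^1)^\nu$, and let $o\in Y$ be a torus-fixed point.

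For a sparse family $(Z_p)_{p\in J}$, let $X_J$ be obtained from $(\PP^1)^G\times Y^J$ by blowing up the centres
\[
\{(x,y):\ x\in Z_p,\ y_p=o\},\qquad p\in J .
\]
Two of these centres are either disjoint or defined in terms of disjoint sets of coordinates. So the order of the blow-ups is irrelevant, and $X_J$ is locally a product of blow-ups of affine spaces. It is a smooth projective toric variety. For each $p\in J$, it is the blow-up of $X_{J\sm p}\times Y$ along $\widetilde Z_p\times\{o\}$, where $\widetilde Z_p$ is the preimage of $Z_p$ in $X_{J\sm p}$. This centre is smooth, and its codimension $c_p$ satisfies $2\le c_p\le2^\nu$. Let $E_p\subset X_J$ be the exceptional divisor.

\begin{lemma}\label{lem:adapted}
Let $S$ be a face that forms a sparse family together with $(Z_p)_{p\in J}$. Then $X_J$ is adapted to the preimage $\widetilde S$ of $S$.
\end{lemma}

\begin{proof}
We use induction on $|J|$, allowing $G$ to be replaced by any subset. First we show that $X_J$ has a full sequence. This is clear for $J=\emptyset$. Otherwise choose $p\in J$. By induction $X_{J\sm p}$ is adapted to $\widetilde Z_p$. So $X_{J\sm p}\times Y$ has a full sequence with $2^\nu$ disjoint $(\widetilde Z_p\times\{o\})$-intervals, and Lemma~\ref{lem:blowup} applies.

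Suppose that the support of $S$ is disjoint from the supports of all the $Z_p$. Then $X_J=\widetilde S\times(\PP^1)^{\supp S}$, and $\widetilde S$ is the variety $X_J$ formed with the coordinates in $G\sm\supp S$. It has a full sequence by the first paragraph, and we conclude by \eqref{eq:concat}.

Otherwise some coordinate $g$ lies in the supports of both $S$ and $Z_p$, for some $p$. No other member involves $g$. Hence $X_{J\sm p}=X'\times\PP^1$, and the preimages of $S$ and $Z_p$ are, say, $S'\times\{0\}$ and $Z'\times\{\infty\}$. By induction $X'$ is adapted both to $S'$ and to $Z'$. So $X'\times Y$ has one full sequence with an $(S'\times Y)$-interval, and another with $2^\nu$ disjoint $(Z'\times\{o\})$-intervals.

Combine these two sequences as in \eqref{eq:concat} to get a full sequence on $(X'\times Y)\times\PP^1$. Apply Lemma~\ref{lem:blowup}, marking $c_p-1$ of the intervals in the second half. The interval in the first half is only twisted by a multiple of $E_p$. Since $E_p$ is disjoint from $\widetilde S$, it is an $\widetilde S$-interval on $X_J$.
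\end{proof}

\subsection{The variety of a poset}

Let $\Omega$ be a finite poset with least element $0$, and let $G$ be the set of unordered pairs of incomparable elements. For $p\in\Omega\sm\{0\}$, let $Z_p$ be a face whose support consists of the pairs containing $p$. We choose the values so that the coordinate $\{p,q\}$ is $0$ on one of $Z_p,Z_q$ and $\infty$ on the other. This family is sparse.

Let $J\subseteq\Omega\sm\{0\}$ be such that $\Omega_J=J\cup\{0\}$ is a down-set. For $\sigma\subseteq J$, the intersection $E^\sigma=\bigcap_{p\in\sigma}E_p\subseteq X_J$ is nonempty exactly when $\sigma$ is a chain. It is then a smooth projective toric variety. For a nonempty down-set $A\subseteq\Omega_J$ put
\[
L_A=\cO\Big(\sum_{p\in A\sm\{0\}}E_p\Big).
\]
Let $\mathbf B_J$ be the sequence of the bundles $L_{\dn p}$, $p\in\Omega_J$, listed along a linear extension.

\begin{lemma}\label{lem:LA}
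The sequence $\mathbf B_J$ is exceptional, and $\gen{\mathbf B_J}$ contains every $L_A$. There is an equivalence $\gen{\mathbf B_J}\simeq\Db(\Omega_J)$ taking each $L_A$ to $k_A$.
\end{lemma}

\begin{proof}
Let $A,B$ be nonempty down-sets, and put $D=\sum_{p\in A\sm B}E_p$ and $D'=\sum_{p\in B\sm A}E_p$. No element of $A\sm B$ is comparable with an element of $B\sm A$. So $D$ and $D'$ are disjoint.

The divisor $D$ has simple normal crossings. Hence $\cO(D'-D)$ has the resolution
\[
\cO(D')\longrightarrow\bigoplus_{|\sigma|=1}\cO_{E^\sigma}\longrightarrow\bigoplus_{|\sigma|=2}\cO_{E^\sigma}\longrightarrow\cdots,
\]
where $\sigma$ runs over the chains in $A\sm B$. Every summand has cohomology $k$, in degree $0$. For $\cO(D')$ this holds because its derived direct image on $(\PP^1)^G\times Y^J$ is the structure sheaf. Taking global sections gives the augmented cochain complex of $A\sm B$. So
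\[
\Homb(L_A,L_B)=\Ht^{\bullet-1}(A\sm B).
\]
In particular, $\Homb(L_{\dn p},L_B)$ is spanned by the natural inclusion if $p\in B$, and it vanishes otherwise. Thus $\mathbf B_J$ is a strong exceptional sequence whose endomorphism algebra is the incidence algebra of $\Omega_J$. The functor $R\mathrm{Hom}(\bigoplus_pL_{\dn p},-)$ restricts to an equivalence $\gen{\mathbf B_J}\to\Db(\Omega_J)$, and it takes $L_B$ to $k_B$.

Finally, since $D$ and $D'$ are disjoint, the Koszul complex
\[
0\longrightarrow L_{A\cap B}\longrightarrow L_A\oplus L_B\longrightarrow L_{A\cup B}\longrightarrow0
\]
is exact. A nonempty down-set that is not of the form $\dn p$ is a union of two smaller nonempty down-sets. By induction on its size, its line bundle lies in $\gen{\mathbf B_J}$.
\end{proof}

\begin{proposition}\label{prop:block}
The variety $X_J$ has a full sequence that begins with $\mathbf B_J$, for a suitable linear extension of $\Omega_J$.
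\end{proposition}

\begin{proof}
We use induction on $|J|$. For $J=\emptyset$, take a full sequence on $(\PP^1)^G$ that begins with $\cO$. Otherwise let $p\in J$ be maximal. Put
\[
X=X_{J\sm p},\qquad \mathbf B=\mathbf B_{J\sm p},\qquad L=L_{\dn p\sm\{p\}},\qquad c=c_p,\qquad E=E_p .
\]
By induction, $X$ has a full sequence $\mathbf L$ beginning with $\mathbf B$. By Lemma~\ref{lem:adapted}, it also has a full sequence $\mathbf L'$ with a $\widetilde Z_p$-interval. After rotating and twisting, we may assume that this interval is at the end of $\mathbf L'$ and that its last term is $L$.

Choose a full sequence $(M_1,\dots,M_{2^\nu})$ on $Y$ with $M_c=\cO$. Form the sequence \eqref{eq:concat} on $X\times Y$, using $\mathbf L'$ in the first $c-1$ places and $\mathbf L$ in all others. Apply Lemma~\ref{lem:blowup}, marking the intervals at the ends of the $c-1$ copies of $\mathbf L'$. With $\ell=L\boxtimes M_{c-1}$, the resulting full sequence on $X_J$ contains the consecutive terms
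\[
\ell,\quad \ell(E),\quad \mathbf B .
\]
We replace them by
\[
\ell(E),\quad \mathbf B,\quad L(E).
\]

The new block is exceptional. Indeed, $\Homb(L(E),\ell(E))=\Homb(L,\ell)=0$ because $H^\bullet(Y,M_{c-1})=0$. Moreover $L(E)=L_{\dn p}$, so $(\mathbf B,L(E))=\mathbf B_J$ is exceptional by Lemma~\ref{lem:LA}.

The two blocks also generate the same category. By Lemma~\ref{lem:LA} we have $L\in\gen{\mathbf B}$. The bundle $M_{c-1}$ is trivial along the centre $\widetilde Z_p\times\{o\}$, so
\[
\ell(E)/\ell\cong L(E)/L .
\]
Hence each block is generated by $\ell(E)$, $\mathbf B$ and this quotient.

We thus obtain a full sequence containing $\mathbf B_J$ as a consecutive block. Rotating the earlier terms to the end completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:poset}, we may assume that $\cC=\Db(\Omega)$ and $T=(k_{A_1},\dots,k_{A_s})$, where $\Omega$ has a least element $0$ and the $A_i$ are nonempty down-sets. Put $J=\Omega\sm\{0\}$ and $X=X_J$. Proposition~\ref{prop:block} gives a full exceptional sequence of line bundles $(\mathbf B_J,\mathbf K)$ on $X$, which proves (a). By Lemma~\ref{lem:LA},
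\[
T'=(L_{A_1},\dots,L_{A_s},\ \mathbf K)
\]
is an exceptional sequence of line bundles. The right orthogonal of $\mathbf K$ is $\gen{\mathbf B_J}\simeq\Db(\Omega)$, and this equivalence takes $L_{A_i}$ to $k_{A_i}$. Hence $T'^\perp\simeq T^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $S$ be the blow-up of $\PP^2_\C$ in ten points in general position. It has a full exceptional sequence of length $13$. By \cite[Theorem~1.1]{Kra24}, it also has an exceptional sequence $T$ of $13$ line bundles that is not full. General position means here that finitely many line bundles have no sections. This is a nonempty Zariski-open condition, so the ten points can be chosen rational. Then $S$ and both sequences are defined over $\Q$. Over $\Q$ the sequence $T$ is still exceptional, and it is not full, since fullness is preserved by extension of scalars. (The explicit example of \cite{LS26} could be used instead.)

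Apply Theorem~\ref{thm:B} to this pair. We obtain a toric variety $X$ with a full exceptional sequence of line bundles, and an exceptional sequence $T'$ of line bundles with $T'^\perp\simeq T^\perp\ne0$. Since $K_0(T^\perp)=0$, the two sequences on $X$ have the same length. After extending scalars to $\C$, the first sequence stays full and $T'$ stays exceptional. A nonzero object of $T'^\perp$ stays nonzero and orthogonal to $T'$. So $T'$ has maximal length on $X_\C$ and is not full.
\end{proof}

Corollary~\ref{cor:C} follows as well. One inclusion is Theorem~\ref{thm:B}. For the other, a complex toric variety and its line bundles have models over $\Q$. By flat base change, a sequence of line bundles is exceptional, or full, over $\Q$ exactly when it is so over $\C$.

\begin{remark}
Taking products with projective spaces, as in \eqref{eq:concat}, gives examples as in Theorem~\ref{thm:A} in every sufficiently large dimension. The dimension produced by the proof is very large, and we have not estimated it. We do not claim that the variety is Fano or that the sequence is strong, so the conjecture of Borisov and Wang on strong sequences on Fano toric stacks \cite{BW19} is not decided here. Nor does the construction decide the question for line bundles on flag varieties or on $(\PP^1)^n$. There a line bundle is acyclic only when a single linear condition holds on its weight, whereas our sequences rely on the acyclicity of complicated simplicial complexes.
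\end{remark}

\end{document}
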